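# Current-Voltage Characteristics and Phase Stiffness of Superconducting Networks in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

We prove a lower bound on the voltage of a current-driven square network of resistively shunted superconducting links. It holds at every positive temperature, for any filling, areal disorder and system size. The voltage is at least a power of the current, so an exponential $I$-$V$ law cannot persist to small currents. For a uniform network the exponent in $V\sim I^a$ obeys $1\le a\le1+2\pi\Upsilon/T$, where $\Upsilon$ is the renormalized equilibrium stiffness. Conversely, the linear resistance vanishes if every equilibrium state is stiff in every direction.

Whether a two-dimensional (2D) system superconducts is usually decided from a nonequilibrium measurement, its $I$-$V$ characteristic. Networks in a magnetic field are an important example. Ling *et al.* [1] studied Nb wire networks with $f=2/5$, $1/2$ and $0.618$ flux quanta per plaquette. At all three fillings they found $V\sim I^3$ at the transition and $V\sim I\exp(-I_T/I)$ below it, the form expected from domain nucleation in a pinned vortex lattice [2]. Exponential curves were also reported in other wire networks [3] and in junction arrays, where they were fitted to $V\sim I\exp[-(I_T/I)^p]$ with $p=0.6$–$1$ [4]. Simulations have variously suggested: (a) dissipation dominated by domain walls at $f=1/2$ [5]; (b) ohmic behavior at all $T>0$ for irrational $f$ [6]; (c) logarithmically growing barriers for random flux [7].

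The theory is most developed at $f=0$, where the current unbinds vortex pairs. A kinetic argument gives $a=1+\pi\Upsilon/T$ [8] and a scaling argument gives $a=2\pi\Upsilon/T-1$ [9]. Which one is seen depends on the size and the boundary conditions [10,11]. Both arguments are phenomenological. At fractional filling the pairs also interact with domain walls and their fractionally charged kinks [12], and a coupling of pairs to walls was proposed in Ref. [1] as one explanation of the exponential law. We know of no rigorous relation between $a$ and $\Upsilon$, even at $f=0$. In this paper we prove that *no vortex structure, ordered or glassy, can push the voltage below a power of the current, and the power is bounded in terms of the equilibrium stiffness.* We also prove that *a network whose equilibrium states are all stiff has zero linear resistance, whatever the filling.*

Our model is an $L\times L$ periodic square network with $N=L^2$ nodes, $L\ge3$, and bonds oriented rightward or upward. The gauge-invariant phase differences $\varphi_e$ add up to $2\pi f_P$ (mod $2\pi$) around each plaquette $P$. The fluxes $f_P$ are arbitrary, with an integer sum. The energy is $H=\sum_eU_e(\varphi_e)$. Each $U_e$ is smooth and $2\pi$-periodic, with its first three derivatives bounded by $\Lambda$; an example is $-J_e\cos\varphi_e$. The shunt resistances satisfy $1\le r_e\le\bar r$. We set $\hbar/2e=k_B=1$ and $\beta=1/T$. A network is *uniform* if all $f_P$ are equal and all $U_e$ equal one even function $U$.

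We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean product and norm of real bond fields, and $d\theta$ for the lattice gradient of a node field. Let $\mathcal C$ be the space of curl-free bond fields and $\Pi$ the orthogonal projection onto it. Let $\mathbf 1\in\mathcal C$ be the indicator of the horizontal bonds. The allowed configurations form a flat torus with tangent space $\mathcal C$. We use $\nabla$ for the gradient in $\varphi$, $\partial_b=(b,\nabla)$ for a directional derivative, and $\partial_z$ for the derivative with respect to the phase of node $z$.

With a current $I$ per horizontal bond and fluctuating-twist boundary conditions [10], Kirchhoff's laws with Johnson noise read

$$\dot\varphi=M\Pi(I\mathbf 1-\nabla H)+\sqrt{2TM}\,\eta. \tag{1}$$

Here $\eta$ is white noise in $\mathcal C$, and $M$ is the inverse of $\Pi r^{-1}\Pi$ on $\mathcal C$, so $1\le M\le\bar r$. This elliptic diffusion has a unique stationary density $\rho$, which is smooth and positive. We denote its expectation by $E$.

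Put $g=\Pi(I\mathbf 1-\nabla H-T\nabla\ln\rho)$ and $v=Mg$, so that $\rho v$ is the probability current. The mean voltage per horizontal bond is $V=N^{-1}E(\mathbf 1,v)$. Stationarity means that

$$E(v,\nabla G)=0 \tag{2}$$

for every smooth $G$. Taking $G=H+T\ln\rho$ gives $E(g,Mg)=NIV$, and hence

$$E|g|^2\le NIV,\qquad E|v|^2\le\bar rNIV,\qquad V\le\bar rI. \tag{3}$$

We measure stiffness by twisting the boundary of a cell [13]. A cell $Q$ of side $R$ is a translate of the block of nodes $\{0,\dots,R-1\}^2$, together with the $2R^2$ bonds leaving them rightward or upward. Its *interior* nodes are $\{1,\dots,R-1\}^2$, and $H_Q$ is the energy of its bonds. For arbitrary bond phases define

$$e^{-\beta F_Q(\varphi)}=\int e^{-\beta H_Q(\varphi+d\theta)}\prod_{z\ \rm interior}\frac{d\theta_z}{2\pi},$$

with $\theta=0$ at all other nodes. Let $\langle\cdot\rangle$ be the corresponding thermal average. We regard a unit vector $n$ of the plane as a constant bond field. Then

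$$\partial_n^2F_Q=\langle\partial_n^2H_Q\rangle-\beta\,{\rm Var}(\partial_nH_Q), \tag{4}$$

which is the usual fluctuation formula. Let $K_R$ be the maximum of $R^{-2}\partial_n^2F_Q$ over cells, directions and allowed configurations. In particular $K_1\le\max_e\sup U_e''$, the bare coupling.

For the infinite uniform network at filling $f$, an *equilibrium state* will mean a translation-invariant Gibbs measure $\mu$ for the bond phases. A vortex crystal is included by averaging over its translates. Set

$$\Upsilon_R(\mu,n)=R^{-2}E_\mu\partial_n^2F_Q,\qquad \Upsilon(\mu,n)=\lim_{k\to\infty}\Upsilon_{2^k}(\mu,n),\qquad \Upsilon=\max_{\mu,n}\Upsilon(\mu,n).$$

We show below that the limit and the maximum exist. Thus $\Upsilon$ includes the renormalization by spin waves, vortex pairs and domains of every finite size. Our results are the following.

**(A)** *Let $K\ge0$ and $\kappa>2\pi K/T$. There is a constant $c>0$, depending only on $T,\Lambda,R,K,\kappa$, such that every network with $L>R$ and $K_R\le K$ satisfies*

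$$V\ge c\,I\,\max(I,1/L)^{\kappa}\qquad(0<I\le1). \tag{5}$$

**(B)** *Consider uniform networks with $L\to\infty$ and fillings tending to any real $f$. Let $V(I)$ be any limit point of their voltages. Then every limit point $a$ of $\ln V(I)/\ln I$ as $I\to0$ satisfies*

$$1\le a\le1+2\pi\Upsilon/T. \tag{6}$$

**(C)** *Suppose that $\Upsilon(\mu,n)>0$ for every equilibrium state at filling $f$ and every direction $n$. Then $V/I\to0$ along every sequence of uniform networks with $I\to0$, $L\to\infty$ and fillings tending to $f$.*

The mechanism behind (A) is the pair unbinding of Ref. [8]. The difficulty is that the driven state is unknown and may present arbitrary barriers to an added vortex. We therefore insert a pair into each configuration by an explicit change of variables, preferably near the top of the highest barrier. The use of entropy production to control a steady state goes back to Holley and Stroock [14]. We also borrow the second-order expansion used in proofs of the Mermin-Wagner theorem [15], Moser's measure-preserving flows [16], and the path method for Poincaré inequalities [17]. In the proof of (A), the constants $C,c$ have only the dependence stated there.

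We first integrate out the short scales. Tile the network with disjoint cells, leaving over fewer than $R$ rows and $R$ columns. Let $F$ be the sum of the $F_Q$ and of the energies of the leftover bonds. It does not depend on the interior phases, and each term has derivatives up to third order bounded by $C$. On the allowed configurations define the measure

$$dm=e^{-\beta(H-F)}d\varphi=\prod_Qp_Q\,d\varphi,\qquad p_Q=e^{-\beta(H_Q-F_Q)}.$$

The average of $p_Q$ over the interior phases is 1 for every $\varphi$, so the average of $\partial_bp_Q$ is zero. For $b\in\mathcal C$ and $z$ interior to $Q$ we can therefore set

$$\xi_z=p_Q^{-1}\,\partial_z\Big(-\sum_{z'}\partial_{z'}^2\Big)^{-1}\partial_bp_Q,$$

where $z'$ runs over the interior of $Q$. At all other nodes $\xi_z=0$.

By construction $\partial_bp_Q+\sum_z\partial_z(p_Q\xi_z)=0$. Hence the flow of the vector field $X_b=b+d\xi$ preserves $m$, and it changes $F$ exactly as translation by $b$ does. The operator acting on $\partial_bp_Q$ is convolution with an integrable kernel on a torus of fixed dimension. The linear map $b\mapsto X_b(\varphi)$ therefore has norm at most $C$. For $R=1$ we simply have $F=H$ and $X_b=b$.

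For a horizontal bond $e$ with indicator $\delta_e$, put

$$b_e=2\pi\Pi\delta_e,\qquad \tilde b_e=b_e-2\pi\delta_e=-2\pi(1-\Pi)\delta_e.$$

Translation by $b_e$ is a phase slip on $e$. Modulo $2\pi$ it adds $\tilde b_e$, the field of a vortex pair on the two adjacent plaquettes. Let $\gamma_e=(X_{b_e},g)$. The norm bound on $b\mapsto X_b$, applied to the transpose, gives $\sum_e\gamma_e^2\le C|g|^2$. By (3),

$$N^{-1}\sum_eE\gamma_e^2\le CIV. \tag{7}$$

Let $q=\rho\,e^{\beta(H-F)}$ be the density of the steady state with respect to $m$. Since $(\mathbf 1,X_{b_e})=2\pi$, the definition of $g$ gives

$$\big(X_{b_e},\nabla(T\ln q+F)\big)=2\pi I-\gamma_e. \tag{8}$$

We next bound the cost of separating a pair. Let $e_0,e_1,\dots$ be consecutive horizontal bonds in one column, continued periodically. We abbreviate $b_{e_j}$ to $b_j$, and similarly for other quantities. Fix $\ell\ge2$ and $\kappa'$ with $2\pi K/T<\kappa'<\kappa$. Consider

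$$\alpha=\sum_{i=k}^{j-1}\tilde b_i+s\,b_j,\qquad 0\le j-k\le\ell,\quad 0\le s\le1.$$

We claim that every allowed $\varphi$ satisfies

$$\beta\big[F(\varphi+\alpha)-F(\varphi)-(\nabla F(\varphi),\alpha)\big]\le\kappa'\ln\min(\ell,L)+C. \tag{9}$$

To see this, write $\sigma=\sum_i\tilde b_i$. This field has zero mean and zero divergence. Its curl is $\pm2\pi$ on two plaquettes at a distance $x\le\min(\ell,L)$, and $\sigma=0$ if they coincide. The Green function $\mathcal G$ of the periodic lattice gives

$$|\sigma|^2=8\pi^2[\mathcal G(0)-\mathcal G(x)]\le4\pi\ln\min(\ell,L)+C.$$

Let $D\sigma$ denote all nearest-neighbor differences of the two components of $\sigma$. Then $|D\sigma|^2=|{\rm curl}\,\sigma|^2+|{\rm div}\,\sigma|^2\le8\pi^2$. The Fourier transform of $\sigma$ is bounded by $C/|\mathbf k|$, whose $4/3$ power is integrable in 2D. The Hausdorff-Young inequality then gives $\sum_e\sigma_e^4\le C$. Finally, $b_j$ is orthogonal to $\sigma$ and $|b_j|\le2\pi$. Altogether,

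$$|\alpha|^2\le4\pi\ln\min(\ell,L)+C,\qquad |D\alpha|^2+\sum_e\alpha_e^4\le C. \tag{10}$$

In each cell, split $\alpha$ into its orthogonal projection on the constant fields and a remainder. The Hessian of $F_Q$ on the constant part is at most $K|\alpha|_Q^2$. The remainder has norm at most $C|D\alpha|_Q$. For any $\epsilon>0$, Taylor's formula and Young's inequality bound the contribution of the cell to the bracket in (9) by

$$\tfrac12(K+\epsilon)|\alpha|_Q^2+C_\epsilon\Big(|D\alpha|_Q^2+\sum_{e\in Q}\alpha_e^4\Big).$$

On any one row or column, $\sum\alpha_e^2\le|\alpha|^2/L+2|\alpha||D\alpha|$. The leftover bonds thus contribute at most $\epsilon|\alpha|^2+C_\epsilon$. Summing, using (10), and taking $\epsilon$ small proves (9).

The linear term in (9) describes the landscape in which the added vortex moves. The free energy gained at the bond $e$, in units of $T$, is

$$w_e(\varphi)=\beta\big[2\pi I-(\nabla F(\varphi),\tilde b_e)\big].$$

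We have $\sum_e\tilde b_e=-2\pi(1-\Pi)\mathbf 1=0$ and $|\nabla F|^2\le2\Lambda^2N$. So in every configuration

$$N^{-1}\sum_ew_e=2\pi\beta I,\qquad N^{-1}\sum_ew_e^2\le C. \tag{11}$$

We now show that a large drop in this landscape must cause dissipation. Take a segment $e_0,\dots,e_{r-1}$ of length $r\le\ell$, with drop $\Delta=\sum_{j<r}w_j$. Set $\psi(j)=-\sum_{i<j}w_i(\varphi)$ and interpolate linearly.

For an integer $k$ and $t\ge k$, let $\Phi_{k,t}$ be the flow that starts at time $k$ and follows $X_{b_j}$ during $[j,j+1]$. It preserves $m$. Define

$$W_k(t)=\beta\big[F(\Phi_{k,t}\varphi)-F(\varphi)-2\pi I(t-k)\big],\qquad y_k(t)=\big[q(\Phi_{k,t}\varphi)\,e^{W_k(t)}\big]^{1/2}.$$

Equation (9) and the bound $|(\nabla F,b_j-\tilde b_j)|\le2\pi\Lambda$ give

$$e^{W_k(t)}\le B\,e^{\psi(t)-\psi(k)},\qquad B=C\min(\ell,L)^{\kappa'}\ge1, \tag{12}$$

for $t-k\le\ell$. By (8), $\dot y_k=-\tfrac12\beta\,\gamma_j(\Phi_{k,t}\varphi)\,y_k$ during $[j,j+1]$.

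Give the starting point $k\in\{0,\dots,r\}$ the weight $\pi_k=e^{\psi(k)}/\sum_{j=0}^re^{\psi(j)}$. By (12) and convexity of the exponential, $\int_k^re^{W_k}dt\le B/\pi_k$. The Cauchy-Schwarz inequality then gives

$$\pi_k\,[y_k(k)-y_k(r)]^2\le\tfrac14\beta^2B\int_k^r(\gamma_{\lfloor t\rfloor}^2\,q)(\Phi_{k,t}\varphi)\,dt.$$

The unknown barriers have dropped out of the right side. Sum over $k$, integrate with respect to $m$, and average over the $N$ positions of the segment, which we denote by a bar. Since the flows preserve $m$, (7) yields

$$\overline{\int\sum_k\pi_k\,[y_k(k)-y_k(r)]^2\,dm}\le CBr^2IV. \tag{13}$$

At the start of each path, $y_k(k)^2=q(\varphi)$. At its end, (12) gives $\pi_ky_k(r)^2\le Be^{-\Delta}q(\Phi_{k,r}\varphi)$. Therefore

$$q(\varphi)\le2\sum_k\pi_k[y_k(k)-y_k(r)]^2+2Be^{-\Delta}\sum_kq(\Phi_{k,r}\varphi).$$

Call the segment *steep* if $\Delta>h$, where $h=\ln(B\ell^2)$. Let $P_r$ be the steady-state probability of this event, averaged over positions. Integrating the last inequality over the event, and writing $\Gamma=B\ell^2IV$, we get

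$$P_r\le\frac{4r+C\Gamma r^2}{\ell^2}. \tag{14}$$

On the other hand, the applied current forces steep segments to exist. Let $\ell$ be a power of 2. Starting from a segment of length $\ell$, bisect every steep segment until each piece is either not steep or a single bond. The number of pieces is one more than the number of bisections. A piece that is not steep contributes at most $h$ to the total drop. The steep single bonds are controlled by the Cauchy-Schwarz inequality and (11). Taking averages,

$$2\pi\beta I\ell\le h\Big(1+\sum_{r=2,4,\dots,\ell}\frac\ell rP_r\Big)+C\ell P_1^{1/2}.$$

With (14) and $h\le C\ln\ell$, this becomes

$$I\ell\le C_0(1+\Gamma)\ln\ell.$$

Choose the smallest power of two $\ell\ge4$ with $I\ell\ge2C_0\ln\ell$. Then $\Gamma\ge1$ and $\ell\le CI^{-1}\ln(2/I)$, so

$$V\ge\frac1{BI\ell^2}\ge\frac{c\,I^{1+\kappa'}}{[\ln(2/I)]^{2+\kappa'}}\ge c\,I^{1+\kappa}.$$

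This proves (5) for $IL\ge1$.

For $IL<1$ we take $\ell=L$ and carry the vortex once around the system, from time $k$ to $k+L$, for $k=0,\dots,L-1$. The indicator of a full column of horizontal bonds is curl-free, so the $\tilde b_j$ of a column sum to zero. Hence $\psi_0(t)=\psi(t)+2\pi\beta It$ has period $L$. The bound (12) remains true with $\psi_0$ in place of $\psi$. With normalized weights $\pi_k\propto e^{\psi_0(k)}$, the derivation of (13) gives

$$\overline{\int\sum_k\pi_k\,[y_k(k)-y_k(k+L)]^2\,dm}\le CBL^2IV.$$

A full turn changes only interior phases, so it leaves $F$ and the $\pi_k$ unchanged. In the norm $(\int\sum_k\pi_ky_k^2\,dm)^{1/2}$, the initial and final values of $y$ therefore have sizes $1$ and $e^{-\pi\beta IL}$. The triangle inequality gives $(1-e^{-\pi\beta IL})^2\le CBL^2IV$. Thus $V\ge cIL^{-\kappa'}$, which completes the proof of (A).

To obtain (B), we show that the worst-case stiffness $K_R(f)$ of a uniform network tends to $\Upsilon$ along $R=2^k$. Suppose a cell $Q'$ of side $S$ contains disjoint cells $Q_i$ of side $R$, and $N'$ other bonds. Integrate over the interiors of the $Q_i$ first, differentiate twice as in (4), and discard the variance. This gives

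$$\partial_n^2F_{Q'}\le\sum_i\langle\partial_n^2F_{Q_i}\rangle_{Q'}+\Lambda N'. \tag{15}$$

Taking $S=2R$ shows that $\Upsilon_{2R}(\mu,n)\le\Upsilon_R(\mu,n)$. So the $\Upsilon_{2^k}$ are decreasing continuous functions on the compact set of pairs $(\mu,n)$. Their limit attains its maximum $\Upsilon$, and their maxima decrease to $\Upsilon$.

Now fix $R$, and choose the configuration and direction that realize $K_S$. Average (15) over the $R^2$ positions of the grid of small cells, for which $N'=O(RS)$. As $S\to\infty$, the spatial averages of $\langle\cdot\rangle_{Q'}$ converge along subsequences to equilibrium states. Hence $\limsup_SK_S\le\max_{\mu,n}\Upsilon_R$. Clearly also $K_R\ge\max_{\mu,n}\Upsilon_R$. It follows that $K_{2^k}\to\Upsilon$.

At fixed $R$, the function $K_R(f)$ is continuous. It is nonnegative for rational $f$, as one sees at a minimum of $F$ on an exactly tiled periodic network. Hence it is nonnegative for all $f$, and $\Upsilon\ge0$. We may thus apply (A) with $K=\Upsilon+\epsilon$, one large $R$, and all large $L$. This gives the upper bound in (6), and the lower bound follows from (3).

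We turn to (C). The idea is that an ohmic response would define a flow that winds the phase steadily while preserving an equilibrium state, and a stiff state admits no such flow. The smoothing used below is adapted from homogenization theory [18].

Suppose that $V/I$ stays bounded away from zero along a sequence as in (C). Apply a uniformly random translation, and put $Y=v/V$. By (3), $Y$ has bounded mean square per bond, and its horizontal mean is 1. Pass to a subsequence along which the joint law of $(\varphi,Y)$ converges locally.

For a smooth local function $G$, integration by parts gives

$$E[T\partial_zG-G\,\partial_zH]=E[G\,(g,d\delta_z)].$$

The right side tends to zero by (3). These identities characterize Gibbs measures, so the limiting law of $\varphi$ is an equilibrium state. Replace $Y$ by its conditional expectation given $\varphi$. It is then a stationary, square-integrable, curl-free field with nonzero mean. By (2) and uniform integrability,

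$$E(Y,\nabla G)=0 \tag{16}$$

for all smooth local $G$.

We need (16) within a single ergodic component. These components are themselves equilibrium states [19]. Suppose that $G$ has mean zero in every equilibrium state. Apply (16) to $GA_1\cdots A_j$, where the $A_i$ are averages of smooth local functions over a large box. As the box grows, $A_i$ and $(Y,\nabla A_i)$ converge in mean square to translation-invariant variables, and the $A_i$ stay bounded. The terms in which $G$ is not differentiated vanish in the limit, since $G$ has mean zero in each component. The limits of the $A_i$ generate the invariant events, so (16) holds for $G$ in almost every component.

The supercurrent has mean zero in every equilibrium state, which is Bloch's theorem. Indeed, add $\pm2\pi x/S$ to the node phases in a rectangle $0\le x\le S$ of height $S^2$. The mean energy change is $\pm2\pi S^2E_\mu U'(\varphi_e)+O(S)$, with $e$ horizontal. It is nonnegative by Jensen's inequality, so $E_\mu U'(\varphi_e)=0$. The same argument applies to vertical bonds.

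For a cell $Q$ of side $R=2^k$, let $\Pi_Q$ project onto the gradients of fields supported on its interior. Let $\mathcal P_t$ be the semigroup of the auxiliary diffusion

$$\dot\varphi=-\Pi_Q\nabla H_Q+\sqrt{2T}\,\Pi_Q\eta,$$

which is defined for arbitrary bond phases and is reversible for $\langle\cdot\rangle$. We take

$$j_n=\partial_nH_Q,\qquad G=\mathcal P_tj_n,\qquad t=1,2,\dots.$$

These functions have mean zero in every equilibrium state, and they are linear in $n$. We can therefore choose one ergodic component $\mu$ in which (16) holds for all of them and $Y$ is square integrable with nonzero mean. Rescale $Y$ so that this mean is a unit vector, and take $n$ to be that vector. Then

$$0=E_\mu\partial_nG+E_\mu(Y-n,\Pi_Q\nabla G)+E_\mu\big((1-\Pi_Q)(Y-n),\nabla G\big). \tag{17}$$

For the first term, differentiate the identity $\langle G\rangle=\partial_nF_Q$ to get

$$\langle\partial_nG\rangle=\partial_n^2F_Q+\beta\,{\rm Cov}(\mathcal P_tj_n,j_n).$$

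The covariance is nonnegative by reversibility, so the first term is at least $R^2\Upsilon(\mu,n)$.

For the second term, the spectral theorem gives $T\langle|\Pi_Q\nabla G|^2\rangle\le{\rm Var}(j_n)/t$. Since $\Upsilon_R(\mu,n)>0$, (4) gives $\beta E_\mu{\rm Var}(j_n)\le\Lambda R^2$. The second term is thus at most $CR^2/\sqrt t$ in absolute value, with $C$ independent of $R$ and $t$.

For the third term, Gronwall's inequality gives $|\nabla G|\le\Lambda Re^{\Lambda t}$. The field $Y-n$ is stationary, ergodic, curl-free and of mean zero. By the spectral theorem for translations, it is a mean-square limit of gradients $d\zeta$ of stationary square-integrable fields. Setting $\zeta$ to zero off the interior of $Q$ alters only $O(R)$ bonds of $Q$. Hence $E_\mu|(1-\Pi_Q)(Y-n)|_Q^2=o(R^2)$, and the third term is $o(R^2)$ at fixed $t$.

Divide (17) by $R^2$, and let first $R$ and then $t$ tend to infinity. We obtain $\Upsilon(\mu,n)\le0$, contrary to the hypothesis. This proves (C).

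These results constrain the interpretation of the measurements. For cosine bonds with $0\le J_e\le J$, (A) with $R=1$ gives $a\le1+2\pi J/T$ for every flux pattern. Within Eq. (1), the law $V\sim I\exp[-(I_T/I)^p]$ must therefore fail at small currents for every $p>0$. This holds at $f=2/5$, $1/2$ and $0.618$ alike. Neither the coupling of vortices to domain walls nor the areal disorder discussed in Ref. [1] can change it. Likewise, if the data obey the scaling form of Ref. [20], its low-temperature branch cannot vanish faster than a power. An exponential fit over a finite range of currents remains possible, because the constant in (5) may be very small.

Several questions remain open. We have not determined whether $\Upsilon>0$ at $f=0.618$; (B) shows that a true exponent $a>1$ there would require it. We do not expect (6) to be sharp when $\Upsilon>0$, since Ref. [8] predicts half the coefficient of $\Upsilon/T$ for an infinite unfrustrated array. The coefficient in the size-uniform bound (5) does agree with the finite-size resistance $L^{2-2\pi\Upsilon/T}$ expected for these boundary conditions [9,10]. Our $\Upsilon$ is defined with frozen boundary phases, and we have not proved that it equals the modulus computed with periodic ones. Finally, Eq. (1) neglects capacitance and the amplitude fluctuations of real wires.

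Reference [1] closes by asking why the cubic law, which at $f=0$ reflects the universal jump $\Upsilon=2T_c/\pi$ [21], should appear at fractional fillings. Our results give a partial answer that does not assume a Kosterlitz-Thouless transition. If $V\sim I^{z+1}$ at $T_c$, then (B) gives

$$\Upsilon(T_c)\ge\frac{zT_c}{2\pi}.$$

Suppose also that above $T_c$ the network is ohmic and has a unique equilibrium state. Fourfold symmetry makes the stiffness of that state isotropic, and (C) forces it to vanish. Under these conditions a cubic law at any filling, rational or not, requires the stiffness to jump at the transition by at least $T_c/\pi$.

---

[1] X. S. Ling *et al.*, Phys. Rev. Lett. **76**, 2989 (1996); arXiv:cond-mat/9512036.

[2] K. K. Mon and S. Teitel, Phys. Rev. Lett. **62**, 673 (1989).

[3] F. Yu, N. E. Israeloff, A. M. Goldman, and R. Bojko, Phys. Rev. Lett. **68**, 2535 (1992).

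[4] I.-C. Baek, Y.-J. Yun, and M.-Y. Choi, Phys. Rev. B **69**, 172501 (2004).

[5] M. V. Simkin, arXiv:cond-mat/9710292.

[6] E. Granato, Phys. Rev. B **54**, R9655 (1996); arXiv:0704.1097.

[7] P. Holme and P. Olsson, arXiv:cond-mat/0111555.

[8] V. Ambegaokar, B. I. Halperin, D. R. Nelson, and E. D. Siggia, Phys. Rev. B **21**, 1806 (1980); B. I. Halperin and D. R. Nelson, J. Low Temp. Phys. **36**, 599 (1979).

[9] P. Minnhagen, O. Westman, A. Jonsson, and P. Olsson, Phys. Rev. Lett. **74**, 3672 (1995).

[10] B. J. Kim, P. Minnhagen, and P. Olsson, Phys. Rev. B **59**, 11506 (1999).

[11] Q.-H. Chen, L.-H. Tang, and P. Tong, Phys. Rev. Lett. **87**, 067001 (2001); A. Andersson and J. Lidmar, arXiv:1203.5317.

[12] S. E. Korshunov, Phys. Rev. Lett. **88**, 167007 (2002); P. Olsson and S. Teitel, arXiv:cond-mat/0304593.

[13] M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

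[14] R. A. Holley and D. W. Stroock, Commun. Math. Phys. **55**, 37 (1977).

[15] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[16] J. Moser, Trans. Am. Math. Soc. **120**, 286 (1965).

[17] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[18] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[19] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Chap. 14.

[20] D. S. Fisher, M. P. A. Fisher, and D. A. Huse, Phys. Rev. B **43**, 130 (1991).

[21] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
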